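\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newenvironment{example}{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{proof}{\noindent{\em Proof\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ttt}{{\underline t}}
\newcommand{\kk}{{\underline k}}
\newcommand{\nn}{{\underline n}}
\newcommand{\one}{{\underline 1}}
\newcommand{\zero}{{\underline 0}}
\DeclareMathOperator{\ord}{ord}

\title{On an elementary computation of the arc filtration
for stabilizations and for Arnold's singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
W.~Ebeling and S.~M.~Gusein-Zade expressed the Poincar\'e series of the arc
filtration of a surface singularity $z^2=f(x,y)$ through a resolution of the
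curve $f=0$ and used this to find the series for the singularities of Arnold's
lists. We give short proofs of both results. The general formula follows from a
parity argument and a telescoping sum. For Arnold's lists neither this formula
nor a resolution is needed: by the implicit function theorem, the arc filtration
is a filtration by weights.
\end{abstract}

\section*{Introduction}
Consider a complex analytic germ $(V,0)$ and the arcs on it, i.e., the
holomorphic map germs $\phi:(\CC,0)\to(V,0)$. For $g\in\OO_{V,0}$ put
$$
v_\phi(g)=\ord(g\circ\phi),\qquad v(g)=\min_\phi v_\phi(g),
$$
where $\ord$ is the order of a power series and $\ord 0=+\infty$. The ideals
$F_j=\{g: v(g)\ge j\}$ form the {\em arc filtration} of W.~Ebeling and
S.~M.~Gusein-Zade \cite{EG1}. Its Poincar\'e series is
$$
P_{V,0}(t)=\sum_{j\ge0}\dim(F_j/F_{j+1})\,t^j .
$$

In \cite{EG2} these authors obtained a formula for $P_{V,0}(t)$ valid for the
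stabilization of any reduced plane curve (Theorem~\ref{Thm1} below). With its
help they determined the series for a part of V.~I.~Arnold's lists \cite{AGV}
which contains all uni- and bimodular singularities (Theorem~\ref{Thm3}). Their
proof of the formula follows arcs through additional blow-ups of a resolution
and then uses integration with respect to the Euler characteristic over the
projectivized ring of functions. The application to the lists also requires the
product formula of F.~Delgado and S.~M.~Gusein-Zade \cite{DG} for the Poincar\'e
series of a divisorial filtration. We are not aware of other proofs.

Here both theorems are proved without these three tools. In Section~1 we derive
the general formula from one estimate, valid for all arcs on the given
resolution, and from a finite telescoping sum. Sections~2 and~3 are independent
of Section~1. There we give a criterion for the arc filtration to be a
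filtration by weights. For the singularities from the lists, the only point to
be checked is that $z^2$ cannot have order $3$ on an arc. This determines the
ideals $F_j$ themselves, and not just their codimensions.

Several ingredients come from earlier work. The splitting under $z\mapsto -z$
and the use of arcs transverse to the exceptional components are taken from
\cite{EG2}. Lemma~\ref{Lemma2} is a known inversion formula: see A.~N\'emethi
\cite[Section~4]{N}, where an inductive proof is indicated, and the references
there. We include a direct proof. Theorem~\ref{Thm2} carries the statement and
the idea of \cite[Theorem~2]{EG2} over to arbitrary weights. Lifting from the
tangent cone is a standard device (cf.\ \cite[Lemma~4.2]{IK}), and the case of a
good $\CC^*$-action which is free off the origin was noted in \cite{EG1}.

\section{Stabilizations of plane curves}
Let $\OO=\OO_{\CC^2,0}$, let $C=\{f=0\}$, $f\in\OO$, be a reduced curve germ,
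and let $S=\{z^2=f(x,y)\}\subset(\CC^3,0)$ be its stabilization. Take an
embedded resolution $\pi:{\mathcal X}\to(\CC^2,0)$ of $C$ composed of $r\ge1$
point blow-ups, with exceptional components $E_1,\ldots,E_r$. Denote by $v_i(h)$
the order of vanishing of $h\circ\pi$ along $E_i$. Put $m_i=v_i(f)$, and put
$\sigma_i=1$ for $m_i$ even, $\sigma_i=2$ for $m_i$ odd. As in \cite{EG2}, we
require that
\begin{equation}\label{even}
\mbox{the strict transform of $C$ meets no $E_i$ with $m_i$ odd.}
\end{equation}
(One achieves this by blowing up the offending intersection points.)

We order $\ZZ^r$ componentwise and write $\one=(1,\ldots,1)$,
$\ttt^\kk=t_1^{k_1}\cdots t_r^{k_r}$. For $\kk\in\ZZ^r$ let
$$
J(\kk)=\{h\in\OO: v_i(h)\ge k_i \mbox{ for all } i\},\qquad
\ell(\kk)=\dim\OO/J(\kk).
$$
These dimensions are finite because $v_i(h)\ge\ord h$. The Poincar\'e series of
this filtration is the power series $P_\pi(\ttt)=\sum_{\kk\ge\zero}p(\kk)\ttt^\kk$
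determined by
\begin{equation}\label{def}
(\ttt^\one-1)\,P_\pi(\ttt)=\prod_{i=1}^r(t_i-1)\cdot
\sum_{\kk\in\ZZ^r}\dim\bigl(J(\kk)/J(\kk+\one)\bigr)\,\ttt^\kk .
\end{equation}
The {\em reduction} of a power series $Q=\sum q(\kk)\ttt^\kk$ is
$\overline Q(t)=\sum q(\kk)\,t^{\min_i k_i}$. It is defined if each power of $t$
comes from only finitely many non-zero terms.

\begin{theorem}[{\cite[Theorem~1]{EG2}}]\label{Thm1}
The reduction of the series
$$
Q(\ttt)=\Bigl(1+\prod_{i=1}^r t_i^{\sigma_im_i/2}\Bigr)\,
P_\pi(t_1^{\sigma_1},\ldots,t_r^{\sigma_r})
$$
is defined, and $P_{S,0}(t)=\overline Q(t)$.
\end{theorem}

\begin{lemma}\label{Lemma1}
For $h\in\OO$ and $e\in\{0,1\}$ one has, on the surface $S$,
$$
v(z^eh)=\min_i\,\sigma_i\bigl(v_i(h)+em_i/2\bigr).
$$
\end{lemma}

\begin{proof}
We may assume $h\ne0$. The square of $z^eh$ is $g=f^eh^2\in\OO$, so we have to
show that $v(g)$ is equal to $\mu:=\min_i\sigma_iv_i(g)$.

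Let $\delta$ be a smooth arc on $\mathcal X$ transverse to $E_i$ at a generic
point. On the plane arc $\gamma(\tau)=\pi(\delta(\tau^{\sigma_i}))$ the function
$f$ has the even order $\sigma_im_i$. Hence $(\gamma,\sqrt{f\circ\gamma})$ is an
arc on $S$, and $g$ has order $\sigma_iv_i(g)$ on it. Thus $v(g)\le\mu$.

Conversely, let $\phi$ be a non-constant arc on $S$. Its projection to the plane
is non-constant and therefore lifts to an arc $\delta$ on $\mathcal X$. Let
$a_i\ge0$ be the order on $\delta$ of a local equation of $E_i$. Then
$\sum a_i\ge1$ and
$$
v_\phi(g)\ge\sum_i a_iv_i(g).
$$
If $\sum a_i\ge2$, the right hand side is at least $2\min_iv_i(g)\ge\mu$. If
$\sum a_i=1$, then $\delta$ meets a single component $E_i$, with $a_i=1$. Were
$m_i$ odd, (\ref{even}) would give $m_i=v_\phi(f)=2v_\phi(z)$, which is absurd.
So $\sigma_i=1$, and again $v_\phi(g)\ge v_i(g)\ge\mu$.
\end{proof}

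For a function $b(\kk)$ let $T_ib$ be obtained by substituting $k_i+1$ for
$k_i$, and let $\Delta=\prod_{i=1}^r(1-T_i)$. In this notation the definition
(\ref{def}) says that
\begin{equation}\label{coeff}
p=-\Delta\ell .
\end{equation}
Indeed, with $H=\sum_{\kk\in\ZZ^r}\ell(\kk)\ttt^\kk$ the sum in (\ref{def}) is
$(\ttt^{-\one}-1)H$, so $-\prod_i(1-t_i^{-1})\cdot H$ solves (\ref{def}). This
solution has the coefficients $-\Delta\ell(\kk)$. It is a power series since
$T_i\ell(\kk)=\ell(\kk)$ for $k_i<0$.

\begin{lemma}\label{Lemma2}
For every $\nn\in\ZZ^r$ one has
$\ell(\nn)=\sum_{\kk\ge\zero,\ \kk\not\ge\nn}p(\kk)$, and the sum has finitely
many non-zero terms.
\end{lemma}

\begin{proof}
For $\kk\ge\zero$ put
$$
b(\kk)=\ell(\max(\kk,\nn))-\ell(\kk)=\dim J(\kk)/\bigl(J(\kk)\cap J(\nn)\bigr),
$$
the maximum being taken componentwise. This function has finite support. To see
this, note that near a point of its exceptional curve a blow-up has the form
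$(x,y)\mapsto(x,xy)$ in suitable coordinates, so it at most doubles the order of
a function at a point. Hence $\ord h\le v_i(h)\le2^r\ord h$ for all $i$ (a
simple case of Izumi's inequality). Therefore $J(\kk)\subset J(\nn)$ as soon as
$\max_ik_i\ge2^r\max_in_i$.

Telescoping in each variable now gives
$$
\sum_{\kk\ge\zero}\Delta b(\kk)=b(\zero)=\ell(\nn).
$$
On the set $\{\kk\ge\nn\}$ the function $b$ vanishes, and so does $\Delta b$. If
$k_i<n_i$ for some $i$, then $\max(\kk,\nn)$ does not change when $k_i$ is
increased by $1$, whatever the other coordinates are. In this case
$\Delta b(\kk)=-\Delta\ell(\kk)=p(\kk)$ by (\ref{coeff}).
\end{proof}

\noindent{\em Proof of Theorem~\ref{Thm1}.}
Fix $j\ge0$. For $e=0,1$ let $\nn_e\in\ZZ^r$ have the coordinates
$\lceil j/\sigma_i-em_i/2\rceil$, so that
\begin{equation}\label{threshold}
\min_i\,\sigma_i(k_i+em_i/2)\ge j\iff\kk\ge\nn_e .
\end{equation}
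The involution $z\mapsto-z$ permutes the arcs on $S$ and hence preserves $F_j$.
So $F_j$ splits according to the eigenspace decomposition
$\OO_{S,0}=\OO\oplus z\OO$, and Lemma~\ref{Lemma1} gives
$F_j=J(\nn_0)\oplus zJ(\nn_1)$. On the other hand,
$$
Q(\ttt)=\sum_{e=0,1}\ \sum_{\kk\ge\zero}p(\kk)\prod_{i=1}^r
t_i^{\sigma_i(k_i+em_i/2)} .
$$
By (\ref{threshold}), the terms whose reduction has degree less than $j$ are
those with $\kk\not\ge\nn_e$. By Lemma~\ref{Lemma2}, finitely many of them are
non-zero and their coefficients add up to
$\ell(\nn_0)+\ell(\nn_1)=\dim\OO_{S,0}/F_j$. This is also the sum of the
coefficients of $P_{S,0}(t)$ in degrees less than $j$. Since $j$ is arbitrary,
$\overline Q(t)=P_{S,0}(t)$. $\Box$

\section{Singularities with a reduced weighted tangent cone}
Give the coordinates $x_1,\ldots,x_n$ of $\CC^n$ positive integer weights
$w_1,\ldots,w_n$. Let $V=\{G=0\}\subset(\CC^n,0)$, and let
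$G=G_d+G_{d+1}+\ldots\,$, $G_d\ne0$, be the expansion by weighted degree. The
{\em filtration by weights} on $\OO_{V,0}$ consists of the ideals $W_j$
generated by the monomials of weighted degree at least $j$.

\begin{theorem}\label{Thm2}
Suppose that $G_d$ has no multiple factors and that $v_\phi(x_i)\ge w_i$ for all
$i$ and all arcs $\phi$ on $(V,0)$. Then $F_j=W_j$ for all $j$, and
$$
P_{V,0}(t)=\frac{1-t^d}{(1-t^{w_1})\cdots(1-t^{w_n})}.
$$
\end{theorem}

\begin{proof}
The assumption on arcs gives $W_j\subset F_j$. For the opposite inclusion it is
enough to find, for each $k$ and each $g\in W_k\setminus W_{k+1}$, an arc on
which $g$ has order $k$. Represent $g$ by a series $g_k+g_{k+1}+\ldots$\,. Since
$g\notin W_{k+1}$, the polynomial $G_d$ does not divide $g_k$. As $G_d$ has no
multiple factors, the Nullstellensatz yields a point $c\in\CC^n$ with
$$
G_d(c)=0,\qquad dG_d(c)\ne0,\qquad g_k(c)\ne0 .
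$$
By the implicit function theorem the equation
$$
\tau^{-d}G(\tau^{w_1}u_1,\ldots,\tau^{w_n}u_n)=G_d(u)+\tau G_{d+1}(u)+\ldots=0
$$
has a holomorphic solution $u(\tau)$ with $u(0)=c$. The arc
$x_i=\tau^{w_i}u_i(\tau)$ lies on $V$, and on it $g=g_k(c)\tau^k+\ldots\,$, as
required.

The lowest weighted part of a product is the product of the lowest parts of the
factors. Hence $\bigoplus_jW_j/W_{j+1}=\CC[x_1,\ldots,x_n]/(G_d)$, and this
graded ring has the stated Poincar\'e series.
\end{proof}

If all weights are equal to $1$, the assumption on arcs holds automatically and
one recovers \cite[Theorem~2]{EG2}. Other weights give the following statement
about the stabilization $S=\{z^2=f(x,y)\}$ of a curve of multiplicity
$m=\ord f$.

\begin{corollary}\label{Cor1}
{\rm (i)} For even $m$, the arc filtration on $\OO_{S,0}$ is the filtration by
the weights $(1,1,m/2)$, and
$$
P_{S,0}(t)=\frac{1-t^m}{(1-t)^2(1-t^{m/2})}.
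$$

\noindent{\rm (ii)} Let $m$ be odd, and let $a+2b\ge2m$ for all monomials
$x^ay^b$ of $f$. Then the arc filtration on $\OO_{S,0}$ is the filtration by the
weights $(1,2,m)$, and
$$
P_{S,0}(t)=\frac{1-t^{2m}}{(1-t)(1-t^2)(1-t^m)}.
$$
\end{corollary}

\begin{proof}
In both cases the lowest weighted part of $z^2-f$ is $z^2-f_d(x,y)$ with
$f_d\ne0$, where $d=m$ and $d=2m$ respectively. It has no multiple factor, since
such a factor would divide the derivative $2z$. It remains to check the
assumption on arcs. Every arc $\phi$ on $S$ satisfies $v_\phi(x)\ge1$,
$v_\phi(y)\ge1$ and $2v_\phi(z)=v_\phi(f)\ge m$. This proves (i).

In case (ii) the only monomial of $f$ of ordinary degree $m$ is $y^m$. So
$v_\phi(y)=1$ would give $2v_\phi(z)=m$, whereas $m$ is odd. Thus
$v_\phi(y)\ge2$, and then $2v_\phi(z)=v_\phi(f)\ge2m$.
\end{proof}

This contains \cite[Corollary~1]{EG2}. For odd $m$ it is assumed there that each
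branch has order of contact at least $2$ with one smooth curve, say $y=0$. Up to
a unit, $f$ is then a product of $m$ factors $y-\eta_i(x)$, where the $\eta_i$
are Puiseux series of order at least $2$. So the hypothesis of (ii) is
satisfied.

\begin{example}
On the surface $z^2=y^3+x^5$ of type $E_8$, parity excludes first $v_\phi(y)=1$
and then $v_\phi(x)=1$. Theorem~\ref{Thm2} applies with the weights $(2,2,3)$
and $G_6=z^2-y^3$. It gives $P_{V,0}(t)=(1-t^6)/\bigl((1-t^2)^2(1-t^3)\bigr)$,
which was found in \cite{EG1} by reducing a series in eight variables.
\end{example}

\section{Arnold's singularities}
We use the notation of \cite[\S15]{AGV}. The three series below are those of
\cite[Theorem~3]{EG2}.

\begin{theorem}\label{Thm3}
For the following surface singularities $(V,0)\subset(\CC^3,0)$ the arc
filtration is, in suitable coordinates, the filtration by the indicated weights
$w$.

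{\rm (i)} Stabilizations of the non-simple curve singularities of multiplicity
$3$ (types $J_{k,i}$, $E_{6k}$, $E_{6k+1}$, $E_{6k+2}$ with $k\ge2$, $i\ge0$):
$$
w=(1,2,3),\qquad P_{V,0}(t)=\frac{1-t^6}{(1-t)(1-t^2)(1-t^3)}.
$$

{\rm (ii)} Stabilizations of the curve singularities of multiplicity $4$
(classes ${\bf X}$, ${\bf Y}$, ${\bf Z}$, ${\bf W}$):
$$
w=(1,1,2),\qquad P_{V,0}(t)=\frac{1-t^4}{(1-t)^2(1-t^2)}.
$$

{\rm (iii)} Singularities of multiplicity $3$ whose $3$-jet is reduced (in
particular the series ${\bf Q}$, ${\bf S}$, ${\bf U}$):
$$
w=(1,1,1),\qquad P_{V,0}(t)=\frac{1-t^3}{(1-t)^3}.
$$
\end{theorem}

\begin{proof}
After interchanging $x$ and $y$, each of Arnold's normal forms of the curves in
(i) has the shape
$$
f=y^3+\alpha(x)\,x^ky^2+\beta(x)\,x^{2k}y+\gamma(x)\,x^{3k}
$$
with polynomials $\alpha$, $\beta$, $\gamma$. Since $k\ge2$,
Corollary~\ref{Cor1}(ii) applies with $m=3$. For (ii) take $m=4$ in
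Corollary~\ref{Cor1}(i). For (iii) take all weights equal to $1$ in
Theorem~\ref{Thm2}.
\end{proof}

\end{document}
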